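\documentclass[11pt]{amsart}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\col}{col}
\newcommand{\tb}[3]{\binom{#1}{#2}_{\!#3}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{Flag complexes, balanced complexes, and Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every flag complex has the same $f$-vector and the same Betti numbers, in all dimensions, as some balanced complex. This strengthens theorems of Frohmader and of Chong and Nevo, and it answers a question of the latter two authors. The proof goes through a numerical characterization of the $(f,\beta)$-vectors of balanced complexes, which is a colored analog of the Bj\"orner--Kalai theorem. We also prove the two conjectures of Chong and Nevo that bound the face numbers of a flag complex from below in terms of any one of its Betti numbers. Finally, we show that ``same Betti numbers'' cannot be improved to ``same homotopy type''.
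\end{abstract}

\maketitle

\section{Introduction and Overview}\label{sec:Intro}
A simplicial complex is \textit{flag} if its faces are the cliques of a graph. It is \textit{$d$-colorable} if its graph has a proper coloring with $d$ colors, and \textit{balanced} if moreover its dimension is $d-1$. A flag complex can be very far from balanced, since triangle-free graphs can have arbitrarily large chromatic number. Nevertheless, a line of results that begins with Tur\'an's theorem shows that flag complexes obey the same numerical constraints as balanced ones.

Write $f_i(\Delta)$ for the number of $i$-dimensional faces of a complex $\Delta$, and $\beta_i(\Delta)$ for its $i$-th reduced Betti number over a fixed field $\Bbbk$. These numbers, for $i\geq -1$, form the \textit{$f$-vector} $f(\Delta)$ and the \textit{Betti vector} $\beta(\Delta)$, and the pair is the \textit{$(f,\beta)$-vector} of $\Delta$. Settling a conjecture of Kalai and Eckhoff, Frohmader~\cite{Fro} showed that for every flag complex $\Delta$ there is a balanced complex $\Gamma$ with $f(\Gamma)=f(\Delta)$. Chong and Nevo~\cite[Thm.~1.1]{CN} showed that one can also require $\beta_{\dim\Delta}(\Gamma)\geq\beta_{\dim\Delta}(\Delta)$. They asked whether there is a flag complex whose Betti numbers, or even whose top Betti number alone, cannot be matched exactly~\cite[Problem~6.1]{CN}. We prove that there is none:

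\begin{theorem}\label{thm:Main}
For every flag complex $\Delta$, there is a balanced complex $\Gamma$ such that $f_i(\Gamma)=f_i(\Delta)$ and $\beta_i(\Gamma)=\beta_i(\Delta)$ for all $i$.
\end{theorem}

Frankl, F\"uredi and Kalai~\cite{FFK} characterized the $f$-vectors of balanced complexes, and Bj\"orner and Kalai~\cite{BK} characterized the $(f,\beta)$-vectors of arbitrary complexes. For Theorem~\ref{thm:Main} we need a common extension of these two results, which was noted to be missing in \cite[Sec.~6]{CN}. Let $\Delta(T_d(n))$ be the \textit{Tur\'an complex}, i.e.\ the clique complex of the complete $d$-partite graph on $n$ vertices with parts as equal as possible. Let $\tb{n}{k}{d}$ be its number of $k$-element faces, taken to be $0$ if $n<0$ or $k<0$. Given $1\leq k\leq d$, every positive integer $N$ has a unique \textit{$(k,d)$-canonical representation}
\begin{equation}\label{eqn:Canon}
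N=\tb{N_k}{k}{d}+\tb{N_{k-1}}{k-1}{d-1}+\dots+\tb{N_{k-s}}{k-s}{d-s},
\end{equation}
in which $N_{k-j}-\lfloor\frac{N_{k-j}}{d-j}\rfloor>N_{k-j-1}$ for $0\leq j<s$, and $N_{k-s}\geq k-s>0$; see \cite[Lem.~3.6]{Fro}. It is found by taking $N_k,N_{k-1},\dots$ in turn to be as large as possible. We put $\rho^d_k(0):=0$ for all $k$ and $d$, and
\begin{equation}\label{eqn:Rho}
\rho^d_k(N):=\sum_{i=0}^{k-1}(-1)^{k-1-i}\sum_{j=0}^{s}\tb{N_{k-j}}{i-j}{d-j}.
\end{equation}

\begin{theorem}\label{thm:Char}
Let $f=(1,f_0,\dots,f_{d-1})$ and $\beta=(0,\beta_0,\dots,\beta_{d-1})$ be vectors of non-negative integers, indexed from $-1$, with $f_0\geq1$. For $0\leq k\leq d$, let $r_k:=\sum_{j=k}^{d}(-1)^{j-k}(f_{j-1}-\beta_{j-1})$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $(f,\beta)$ is the $(f,\beta)$-vector of a $d$-colorable complex.
\item[(ii)] $(f,\beta)$ is the $(f,\beta)$-vector of a $d$-colorable complex that is homotopy equivalent to a (possibly empty) wedge of spheres.
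\item[(iii)] $r_0=0$, and $r_k\geq\rho^d_k(f_{k-1})$ for all $1\leq k\leq d$.
\end{enumerate}
\end{theorem}

Trailing zeros are allowed here, and balanced $(d-1)$-complexes correspond to the case $f_{d-1}>0$.

By a theorem of Meshulam~\cite{Mes}, a flag complex with $\beta_{k-1}\neq0$ has at least $2^i\binom{k}{i}$ faces with $i$ elements. Chong and Nevo~\cite[Thm.~1.3]{CN} gave a refinement that depends on the value of $\beta_{k-1}$, under the hypothesis that $k-1$ is the dimension of the complex. They conjectured that this hypothesis can be dropped~\cite[Conj.~6.2]{CN}. The bounds on the numbers of vertices and of edges are in essence due to Kozlov~\cite{Koz} and to Beers and Botnan~\cite{BB}, respectively. We prove the full conjecture:

\begin{theorem}\label{thm:Lower}
Let $k\geq1$, and let $\Delta$ be a flag complex of any dimension with $\beta_{k-1}(\Delta)=a>0$. Let $a=\sum_{j=0}^s\tb{a_{k-j}}{k-j}{k-j}$ be the $(k,k)$-canonical representation of $a$. Then for all $i\geq0$,
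\begin{equation}\label{eqn:Lower}
f_{i-1}(\Delta)\geq\tb{a_k+k}{i}{k}+\tb{a_{k-1}+k-1}{i-1}{k-1}+\dots+\tb{a_{k-s}+k-s}{i-s}{k-s}.
\end{equation}
For $i\neq k$, the inequality remains true when $\beta_{i-1}(\Delta)$ is added to its right-hand side.
\end{theorem}

It follows that the other bounds of \cite{CN} for flag complexes also hold in every homological degree. Part (2) below contains \cite[Conj.~6.3]{CN}.

\begin{corollary}\label{cor:Lower}
Let $k\geq 1$, and let $\Delta$ be a flag complex with $\beta_{k-1}(\Delta)=a>0$.
\begin{enumerate}
\item The inequality $\sum_i f_{i-1}(\Delta)x^i\geq(1+(\sqrt[k]{a}+1)x)^k$ holds coefficient-wise.
\item If $T=\Delta(T_k(n))$ satisfies $\beta_{k-1}(T)\leq a$, then $f_i(\Delta)\geq f_i(T)$ for all $i$. If in addition $f_0(\Delta)=n$, then $\Delta\cong T$.
\item If $1\leq i\leq k$, and $f_{i-1}(\Delta)=\sum_{j=0}^s\tb{N_{i-j}}{i-j}{k-j}$ is an $(i,k)$-canonical representation, then $a\leq\sum_{j=0}^s\tb{N_{i-j}-(k-j)}{k-j}{k-j}$.
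\end{enumerate}
\end{corollary}

Our last result shows that Theorem~\ref{thm:Main} does not extend from Betti numbers to homotopy types.

\begin{theorem}\label{thm:Homotopy}
There is a $2$-dimensional flag complex that is not homotopy equivalent to any balanced complex with the same $f$-vector.
\end{theorem}

\textbf{Outline:}
Throughout, we work with the ranks of boundary maps rather than with Betti numbers. Section~\ref{sec:Prelim} sets up these ranks and the colored reverse-lexicographic order. In Section~\ref{sec:Balanced}, we show that initial segments of this order minimize the rank (Theorem~\ref{thm:ColoredRank}), and we deduce Theorem~\ref{thm:Char}. Section~\ref{sec:Flag} carries the rank inequality over to flag complexes, which gives Theorem~\ref{thm:Main}. Theorem~\ref{thm:Lower} and Corollary~\ref{cor:Lower} are proven in Section~\ref{sec:Lower}, and Theorem~\ref{thm:Homotopy} in Section~\ref{sec:Homotopy}. Section~\ref{sec:Remarks} lists two open problems.

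\section{Preliminaries}\label{sec:Prelim}
We write $\mathbb{P}$ for the positive integers, and $[n]:=\{1,\dots,n\}$. A \textit{$k$-set} is a set with $k$ elements, and $F-v$, $F+v$ stand for $F\setminus\{v\}$, $F\cup\{v\}$. All complexes are finite and contain the empty face.

\subsection{Boundary ranks}
Let $\partial$ be the augmented simplicial boundary map over $\Bbbk$. For a finite family $\cA$ of $k$-sets, let $Z(\cA)$ and $B(\cA)$ be the kernel and the image of $\partial$ on the span of $\cA$, and let $\rk\cA:=\dim B(\cA)$. Thus $\dim Z(\cA)=|\cA|-\rk\cA$. For a complex $\Delta$, let $r_k(\Delta)$ be the rank of its family of $k$-element faces. Then $r_0(\Delta)=0$, and
\begin{equation}\label{eqn:RankNullity}
f_{k-1}(\Delta)=r_k(\Delta)+r_{k+1}(\Delta)+\beta_{k-1}(\Delta)\qquad\text{for all }k\geq0.
\end{equation}

\begin{lemma}\label{lem:Glue}
Let $\cA$ be a finite family of $k$-subsets of a set $U$, let $\cA_0,\dots,\cA_s$ be finite families of $(k-1)$-subsets of $U$, and let $u_0,\dots,u_s\notin U$ be distinct. Then $\cG:=\cA\cup\bigcup_j\{F+u_j:F\in\cA_j\}$ satisfies
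\begin{equation}\label{eqn:GlueExact}
\rk\cG=\sum_j\rk\cA_j+\dim\Big(B(\cA)+\sum_jZ(\cA_j)\Big).
\end{equation}
Consequently,
\begin{equation}\label{eqn:Glue}
\rk\cG\geq\max\Big\{\rk\cA+\sum_j\rk\cA_j,\ \max_i\Big(|\cA_i|+\sum_{j\neq i}\rk\cA_j\Big)\Big\},
\end{equation}
with equality if the spaces $B(\cA),Z(\cA_0),\dots,Z(\cA_s)$ are totally ordered by inclusion.
\end{lemma}

\begin{proof}
In exterior notation, a chain on $\cG$ has the form $x+\sum_ju_j\wedge x_j$, where $x$ and $x_j$ are chains on $\cA$ and $\cA_j$. Its boundary is $(\partial x+\sum_jx_j)-\sum_ju_j\wedge\partial x_j$. Project $B(\cG)$ onto the terms that involve some $u_j$. The image is $\bigoplus_ju_j\wedge B(\cA_j)$ and the kernel is $B(\cA)+\sum_jZ(\cA_j)$, which proves \eqref{eqn:GlueExact}. Comparing this kernel with its largest summand gives the rest.
\end{proof}

\subsection{The colored revlex order}
Fix $d\geq1$. The \textit{color} of $u\in\mathbb{P}$ is the number $\col(u)\in[d]$ congruent to $u$ modulo $d$. A subset of $\mathbb{P}$ is \textit{colorful} if its elements have distinct colors. Let $\cC^d_k$ be the set of colorful $k$-sets, with the \textit{revlex} order: list each set in decreasing order, and compare the lists lexicographically. Let $I^d_k(N)$ consist of the first $N$ members of $\cC^d_k$. We call such a family an \textit{initial segment}, and we denote the complex that it generates by $R^d_k(N)$.

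The colorful subsets of $[n]$ form the complex $\Delta(T_d(n))$. If one color class is deleted from $\mathbb{P}$ and the remaining integers are renumbered in increasing order, then the colorful $k$-sets that avoid this color become $\cC^{d-1}_k$, with its revlex order. We use this identification freely.

\begin{lemma}\label{lem:Revlex}
Let $N$ be given by \eqref{eqn:Canon}, and let $R=R^d_k(N)$. Then $f_{i-1}(R)=\sum_{j=0}^s\tb{N_{k-j}}{i-j}{d-j}$ for $0\leq i\leq k$, and $\beta_{i-1}(R)=0$ for $i<k$. Moreover, $\rk I^d_k(N)=\rho^d_k(N)$.
\end{lemma}

\begin{proof}
Let $n=N_k$ and $N'=N-\tb{n}{k}{d}$. The first $\tb{n}{k}{d}$ members of $\cC^d_k$ generate the $(k-1)$-skeleton of $\Delta(T_d(n))$. This skeleton has no reduced homology below dimension $k-1$, since $\Delta(T_d(n))$ is a join of at least $k$ non-empty discrete sets. If $N'=0$, then $R$ is this skeleton. Otherwise, $R$ is obtained from it by attaching a cone with apex $n+1$ along a copy of $R^{d-1}_{k-1}(N')$. The first two assertions follow by induction on $k$, using the Mayer--Vietoris sequence for the second. The last one then follows from \eqref{eqn:RankNullity} and \eqref{eqn:Rho}.
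\end{proof}

\section{Homology of balanced complexes}\label{sec:Balanced}
Bj\"orner and Kalai~\cite{BK} realize $(f,\beta)$-vectors by near-cones, in which faces are paired off by adding one fixed vertex. In a colored complex no single vertex can play this role, so we let the added vertex depend on the face.

For a colorful set $G$, let $\mu(G)\in[d+1]$ be the least positive integer that is not the color of an element of $G$. Call $G$ a \textit{base} if all of its elements are at least $\mu(G)$, and a \textit{cap} otherwise. In particular, $\emptyset$ is a base. If $G$ is a base and $|G|<d$, then $G^+:=G+\mu(G)$ is a colorful set whose least element is the new element $\mu(G)$.

\begin{lemma}\label{lem:Bases}
Bases and caps have the following properties.
\begin{enumerate}
\item Every subset of a base is a base.
\item For $k\in[d]$, the map $G\mapsto G^+$ is an order-preserving bijection from the bases in $\cC^d_{k-1}$ to the caps in $\cC^d_k$. Its inverse is $F\mapsto F-\min F$.
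\item If $F$ is colorful, $v\in F$, and $F-v$ is a base, then $(F-v)^+\leq F$.
\item If $G$ is a base, $|G|<d$, and $v\in G$, then $G^+-v$ is either $(G-v)^+$ or a base that precedes $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\mu$ does not increase when we pass to a subset. For (2), $G^+$ is a cap since $\mu(G^+)>\mu(G)=\min G^+$. Conversely, let $F$ be a cap and let $u=\min F$. Then $u<\mu(F)$, so $u$ has color $u$, and $\mu(F-u)=u$. Hence $F-u$ is a base and $F=(F-u)^+$. The map preserves order because it appends an entry to the decreasing list of $G$. Part (3) follows from $\mu(F-v)\leq\col(v)\leq v$.

For (4), if $\mu(G-v)=\mu(G)$, then $G^+-v=(G-v)^+$. Otherwise $\mu(G^+-v)=\col(v)<\mu(G)=\min(G^+-v)$, so $G^+-v$ is a base. It precedes $G$ since $\mu(G)<v$.
\end{proof}

\begin{lemma}\label{lem:Basis}
The boundaries of the caps in $\cC^d_k$ are linearly independent. Furthermore:
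\begin{enumerate}
\item If $0\leq k<d$ and $I\subseteq\cC^d_k$ is an initial segment, then $\{\partial G^+:G\in I\text{ a base}\}$ is a basis of $Z(I)$.
\item If $k\in[d]$ and $I\subseteq\cC^d_k$ is an initial segment, then $\{\partial F:F\in I\text{ a cap}\}$ is a basis of $B(I)$.
\item For $k\in[d+1]$, the spaces $B(I)$ and $Z(I')$, where $I\subseteq\cC^d_k$ and $I'\subseteq\cC^d_{k-1}$ range over all initial segments, are totally ordered by inclusion.
\end{enumerate}
\end{lemma}

\begin{proof}
The last set in the support of $\partial F$ is $F-\min F$. For distinct caps these sets are distinct, which gives the independence. In (1), it follows that the listed cycles are independent and supported on $I$. Also, $\rk I$ is at least the number of caps in $I$, so $\dim Z(I)$ is at most the number of bases in $I$. This proves (1).

For (2), let $F\in I$. Then $G=F-\min F$ is a base by Lemma~\ref{lem:Bases}(1),(2), and the cycle $\partial F$ is supported on the initial segment that ends at $G$. By (1), it is a combination of the cycles $\partial H^+$ for bases $H\leq G$. Each such $H^+$ lies in $I$, because $H^+\leq G^+\leq F$.

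If $k\leq d$, then every space in (3) is spanned by the boundaries of the first $m$ caps in $\cC^d_k$, for some $m$. If $k=d+1$, then $I$ is empty and (3) is clear.
\end{proof}

By Lemmas~\ref{lem:Revlex} and~\ref{lem:Basis}, the segment $I^d_k(N)$ consists of $\rho^d_k(N)$ caps and $N-\rho^d_k(N)$ bases. In particular, both numbers are non-decreasing in $N$.

We shall prove the rank inequality by compression, a standard method for theorems of Kruskal--Katona type; cf.\ \cite{FFK,Lon}. Two colorful sets \textit{agree} in a color if they contain the same element of that color, or if neither has an element of that color. A finite family $\cG\subseteq\cC^d_k$ is \textit{compressed} if $F'\in\cG$ whenever $F\in\cG$, $F'<F$, and $F',F$ agree in some color. The \textit{weight} of $\cG$ is the sum of the positions of its members in $\cC^d_k$.

\begin{lemma}\label{lem:Compressed}
Let $2\leq k\leq d$. Every compressed family $\cG\subseteq\cC^d_k$ contains at least $\rho^d_k(|\cG|)$ caps.
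\end{lemma}

\begin{proof}
This is true for initial segments. If $\cG$ is not one, then it suffices to find a compressed family of the same size, with smaller weight and no more caps. Let $X$ be the last member of $\cG$, and let $Y<X$ be the first non-member. A compressed family stays compressed when we remove its last member or add its first non-member. So replacing $X$ by $Y$ works, unless $X$ is a base and $Y$ is a cap. Assume that we are in this case.

Write $Y=G^+$ and $c=\mu(G)=\min Y$, so that $c\leq k$. Let $m=\max X$. As $X$ and $Y$ agree in no color, we have $\max Y<m$. We record two consequences of $\cG$ being compressed.
\begin{enumerate}
\item[(a)] No member of $\cG$ that contains $m$ agrees with $Y$ in any color.
\item[(b)] Any colorful set obtained from $X$ by replacing an element $v\neq m$ with some $w\leq v$ is a member of $\cG$ that contains $m$.
\end{enumerate}

\textit{Step 1: $\col(m)=c$.} Suppose not. If $X$ has an element of color $c$, let $v$ be that element. Otherwise, note that $1\notin X$ because $X$ is a base, so the $(k-1)$-set $X-m$ has an element $v\geq k\geq c$. In both cases $X-v+c\in\cG$ by (b). This contradicts (a), since $c\in Y$.

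\textit{Step 2: $k=d$.} Suppose that some color $\gamma$ is missing from $Y$. Then $\gamma>c$. By (a), $X$ has an element $v$ of color $\gamma$, and $v\neq m$ by Step 1. By (b), $X':=X-v+\gamma\in\cG$. The colorful set $Y':=G+\gamma$ lies in $[m-1]$ and shares the element $\gamma$ with $X'$, so $Y'\in\cG$. But $Y<Y'$, and both sets contain $G\neq\emptyset$. Hence $Y\in\cG$, a contradiction.

\textit{Step 3: a block exchange.} Let $t=\min G$, $u=\min X$, and $H=X-u$. By Step 2, $X$ has an element $v$ with the color of $t$, and $v\neq m$ by Step 1. By (a) and (b) we cannot have $v\geq t$. Thus $u\leq v\leq t-d$. With $\ell=\lceil u/d\rceil$, this gives $c+(\ell-1)d\leq\ell d\leq u+d-1<t$. Consider the two families
\[
\mathcal{X}=\{H\cup\{\col(u)+jd\}:0\leq j<\ell\},\qquad
\mathcal{Y}=\{G\cup\{c+jd\}:0\leq j<\ell\}.
\]
In each of these sets, the element added to $H$ or $G$ is the least one. So each family consists of $\ell$ consecutive members of $\cC^d_d$, and by Lemma~\ref{lem:Bases}(2) it contains exactly one cap, namely $H^+$ or $G^+$. The family $\mathcal{X}$ ends at $X$, and it lies in $\cG$ by (b). The family $\mathcal{Y}$ starts at $Y$, and it is disjoint from $\cG$ because its members agree with $Y\notin\cG$ in the color of $t$. Moreover, all of $\mathcal{Y}$ precedes all of $\mathcal{X}$, since $m\in H$. Therefore $(\cG\setminus\mathcal{X})\cup\mathcal{Y}$ is compressed, has smaller weight than $\cG$, and has the same size and the same number of caps.
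\end{proof}

\begin{theorem}\label{thm:ColoredRank}
Let $k\in[d]$. Every finite family $\cG\subseteq\cC^d_k$ satisfies $\rk\cG\geq\rho^d_k(|\cG|)$.
\end{theorem}

The case $k=d$ is due to Chong and Nevo~\cite[Thm.~3.5]{CN}, who used colored algebraic shifting.

\begin{proof}
For $k=1$, both sides equal $\min\{1,|\cG|\}$. Let $2\leq k\leq d$, and use induction on $d$.

Suppose that $\cG$ fails to be compressed because of two sets that agree in the color $\gamma$. Write $\cG$ as in Lemma~\ref{lem:Glue}, where $U$ consists of the integers whose color is not $\gamma$, so that $\cA\subseteq\cC^{d-1}_k$ and $\cA_j\subseteq\cC^{d-1}_{k-1}$. Replace each of $\cA,\cA_0,\dots,\cA_s$ by the initial segment of the same size. This preserves $|\cG|$ and lowers the weight. By the induction hypothesis, it does not increase the right-hand side of \eqref{eqn:Glue}. (If $k=d$, then $\cA$ is empty.) By Lemma~\ref{lem:Basis}(3) for $d-1$ colors, the new family satisfies \eqref{eqn:Glue} with equality. Hence the rank has not increased.

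After finitely many such steps, $\cG$ is compressed. It then contains at least $\rho^d_k(|\cG|)$ caps by Lemma~\ref{lem:Compressed}, and their boundaries are linearly independent.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem \ref{thm:Char}.}]
Clearly (ii) implies (i). If $\Delta$ is as in (i), then $r_k=r_k(\Delta)$ by \eqref{eqn:RankNullity}. We may label the vertices of $\Delta$ so that all faces are colorful, and (iii) follows from Theorem~\ref{thm:ColoredRank}.

Now assume (iii), and put $r_{d+1}=0$. Then $r_1=1$, and $f_{k-1}-r_k=r_{k+1}+\beta_{k-1}\geq r_{k+1}\geq0$ for $0\leq k\leq d$. Define
\begin{equation}\label{eqn:Gamma}
\Gamma=\Gamma(f,\beta):=\bigcup_{k=0}^d\Big(\{\text{the first $r_k$ caps in }\cC^d_k\}\cup\{\text{the first $f_{k-1}-r_k$ bases in }\cC^d_k\}\Big).
\end{equation}
Call the first $r_{k+1}$ bases in $\cC^d_k$ \textit{matched}. They belong to $\Gamma$, and the caps of $\Gamma$ are exactly the sets $G^+$ with $G$ matched. Also, $\Gamma$ has exactly $\beta_{k-1}$ unmatched bases of size $k$.

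Let $F\in\Gamma$ be a base of size $k$, and let $v\in F$. By (iii), the segment $I=I^d_k(f_{k-1})$ has at least $f_{k-1}-r_k$ bases, so $F\in I$. Then $(F-v)^+\in I$ by Lemma~\ref{lem:Bases}(1),(3). As $I$ has at most $r_k$ caps, $F-v$ is a matched base. Together with Lemma~\ref{lem:Bases}(4), this shows that deleting an element from any member of $\Gamma$ gives a matched base or a cap of $\Gamma$. Thus $\Gamma$ is a $d$-colorable complex with $f$-vector $f$, and its unmatched bases are maximal faces.

Let $\Gamma_0$ be the subcomplex obtained by deleting the unmatched bases. Remove from $\Gamma_0$ the pairs $(G,G^+)$ with $G\neq\emptyset$, in order of decreasing $|G|$, and in decreasing revlex order within each size. When we reach $G$, the remaining faces with more than $|G|$ elements are the caps $H^+$ with $|H|=|G|$ and $H\leq G$. If $G\subseteq H^+$, then $G\leq H^+-\min H^+=H$, so $H=G$. Each removal is therefore an elementary collapse, and $\Gamma_0$ collapses to the vertex $1$. Hence $\Gamma\simeq\Gamma/\Gamma_0$, which is a wedge with $\beta_i$ spheres of dimension $i$ for each $i$.
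\end{proof}

\section{Homology of flag complexes}\label{sec:Flag}
We use the decomposition from Frohmader's proof~\cite{Fro}. Inequality \eqref{eqn:DecompBetti} below appears in \cite{CN} and \cite{BB}; see also \cite{Ada}. Let $v_0$ be a vertex of a flag complex $\Delta$, and let $v_1,\dots,v_s$ be the other vertices that are not adjacent to $v_0$. For $0\leq j\leq s$, let $\Delta_j$ be the subcomplex induced on $v_0,\dots,v_j$ and the neighbors of $v_0$, and let $L_j:=\Lk_{\Delta_j}(v_j)$ be the link of $v_j$ in $\Delta_j$. Each $L_j$ is a flag complex of dimension less than $\dim\Delta$, and $L_0=\Lk_\Delta(v_0)$.

\begin{lemma}\label{lem:Decomp}
For all $k\geq1$,
\begin{align}
f_{k-1}(\Delta)&=f_{k-1}(L_0)+\textstyle\sum_{j=0}^sf_{k-2}(L_j),\label{eqn:DecompF}\\
r_k(\Delta)&\geq f_{k-2}(L_0)+\textstyle\sum_{j=1}^sr_{k-1}(L_j),\label{eqn:DecompRank}\\
\beta_{k-1}(\Delta)&\leq\textstyle\sum_{j=1}^s\beta_{k-2}(L_j).\label{eqn:DecompBetti}
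\end{align}
\end{lemma}

\begin{proof}
Since $\Delta$ is flag, $\Delta_0$ is the cone over $L_0$. For $j\geq 1$, the faces in $\Delta_j\setminus\Delta_{j-1}$ are the sets $F+v_j$ with $F\in L_j$. This gives \eqref{eqn:DecompF}. By \eqref{eqn:Glue} with one new vertex, $r_k(\Delta_0)\geq f_{k-2}(L_0)$ and $r_k(\Delta_j)\geq r_k(\Delta_{j-1})+r_{k-1}(L_j)$, which gives \eqref{eqn:DecompRank}. For \eqref{eqn:DecompBetti}, subtract the instances $k$ and $k+1$ of \eqref{eqn:DecompRank} from \eqref{eqn:DecompF}, and use \eqref{eqn:RankNullity}.
\end{proof}

\begin{theorem}\label{thm:FlagRank}
If $\Delta$ is a flag complex of dimension less than $d$, then $r_k(\Delta)\geq\rho^d_k(f_{k-1}(\Delta))$ for all $k\in[d]$.
\end{theorem}

\begin{proof}
We use induction on $d$. The cases $k=1$ and $f_{k-1}(\Delta)=0$ are trivial, so assume that $2\leq k\leq d$ and $f_{k-1}(\Delta)>0$. Choose $v_0$ to lie in as many $k$-element faces as possible. Put $a=f_{k-1}(L_0)$ and $a_j=f_{k-2}(L_j)$. Then $a_0\geq a_j$ for all $j$, and $a=0$ if $k=d$. By \eqref{eqn:RankNullity} and the induction hypothesis for $L_0$,
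\begin{equation}\label{eqn:Azero}
a_0\geq r_k(L_0)+r_{k-1}(L_0)\geq\rho^{d-1}_k(a)+\rho^{d-1}_{k-1}(a_0).
\end{equation}
Form the family $\cG$ of Lemma~\ref{lem:Glue} from $\cA=I^{d-1}_k(a)$ and $\cA_j=I^{d-1}_{k-1}(a_j)$, giving all the $u_j$ a new color. By \eqref{eqn:DecompF}, $|\cG|=f_{k-1}(\Delta)$. By Lemma~\ref{lem:Basis}(3), equality holds in \eqref{eqn:Glue}. The maximum there is attained by the term with $i=0$, by \eqref{eqn:Azero} and because $N-\rho^{d-1}_{k-1}(N)$ is non-decreasing. Therefore
\[
\rho^d_k(f_{k-1}(\Delta))\leq\rk\cG=a_0+\sum_{j=1}^s\rho^{d-1}_{k-1}(a_j)\leq a_0+\sum_{j=1}^sr_{k-1}(L_j)\leq r_k(\Delta),
\]
where the three inequalities come from Theorem~\ref{thm:ColoredRank}, the induction hypothesis, and \eqref{eqn:DecompRank}.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem \ref{thm:Main}.}]
We may assume that $d:=\dim\Delta+1\geq1$. By \eqref{eqn:RankNullity} and Theorem~\ref{thm:FlagRank}, the $(f,\beta)$-vector of $\Delta$ satisfies condition (iii) of Theorem~\ref{thm:Char}. So it is the $(f,\beta)$-vector of a $d$-colorable complex, and this complex is balanced because $f_{d-1}(\Delta)>0$.
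\end{proof}

\begin{remark}
By \cite{FFK,Fro}, if $\Delta$ is a flag or balanced $(d-1)$-complex, then $\bigcup_kI^d_k(f_{k-1}(\Delta))$ is a simplicial complex. Theorems~\ref{thm:ColoredRank} and~\ref{thm:FlagRank}, together with \eqref{eqn:RankNullity}, show that every Betti number of this revlex complex is at least the corresponding Betti number of $\Delta$, over every field.
\end{remark}

\section{Lower bounds on face numbers}\label{sec:Lower}
For $a\geq1$, let $a_+$ be the position of the $a$-th base in $\cC^k_k$, and let $M_k(a):=R^k_k(a_+)$. These complexes increase with $a$. By Lemmas~\ref{lem:Revlex} and~\ref{lem:Basis}, $\beta_{k-1}(M_k(a))=a$, and the other Betti numbers of $M_k(a)$ vanish.

\begin{lemma}\label{lem:Minimal}
Let $a\geq1$, with canonical representation as in Theorem~\ref{thm:Lower}.
\begin{enumerate}
\item For all $i\geq 0$, $f_{i-1}(M_k(a))$ equals the right-hand side of \eqref{eqn:Lower}.
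\item If $\Sigma$ is $k$-colorable and $\beta_{k-1}(\Sigma)\geq a$, then $r_i(\Sigma)\geq r_i(M_k(a))$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum $\sum_{j=0}^s\tb{a_{k-j}+k-j}{k-j}{k-j}$ satisfies the defining inequalities of a $(k,k)$-canonical representation. So by Lemma~\ref{lem:Revlex}, part (1) follows once we show that this sum equals $a_+$. The bases in $\cC^k_k$ are the sets that avoid $[k]$. Hence the $a$-th base is obtained by adding $k$ to each element of the $a$-th member $X$ of $\cC^k_k$. Let $a'=a-\tb{a_k}{k}{k}$. If $a'=0$, then $X$ is the last colorful $k$-subset of $[a_k]$, and its translate is the last one of $[a_k+k]$, as required. Otherwise, $X$ consists of $a_k+1$ and the $a'$-th member of a copy of $\cC^{k-1}_{k-1}$, in which translation by $k$ becomes translation by $k-1$. Thus $a_+=\tb{a_k+k}{k}{k}+a'_+$, where $a'_+$ is computed in $\cC^{k-1}_{k-1}$, and we finish by induction on $k$.

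For (2), let $N=f_{k-1}(\Sigma)$. By Theorem~\ref{thm:ColoredRank}, the number of bases in $I^k_k(N)$ is at least $N-r_k(\Sigma)=\beta_{k-1}(\Sigma)\geq a$. So $N\geq a_+$, and hence $r_k(\Sigma)\geq\rho^k_k(a_+)$. It follows that the complex $\Gamma=\Gamma(f(\Sigma),\beta(\Sigma))$ of \eqref{eqn:Gamma}, with $d=k$, contains all the bases and all the caps of $I^k_k(a_+)$. Therefore $M_k(a)\subseteq\Gamma$, and $r_i(M_k(a))\leq r_i(\Gamma)=r_i(\Sigma)$.
\end{proof}

\begin{theorem}\label{thm:RankLower}
Let $k\geq 1$, and let $\Delta$ be a flag complex with $\beta_{k-1}(\Delta)=a>0$. Then $r_i(\Delta)\geq r_i(M_k(a))$ and $f_{i-1}(\Delta)\geq f_{i-1}(M_k(a))$ for all $i\geq0$.
\end{theorem}

\begin{proof}
By \eqref{eqn:RankNullity}, the inequalities on ranks imply those on face numbers. We prove the former by induction on $k$. They are trivial for $i\leq1$ and for $i>k$, which settles $k=1$. Fix $2\leq i\leq k$, and apply Lemma~\ref{lem:Decomp} with a vertex $v_0$ that lies in as many $i$-element faces as possible.

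Let $b_j=\beta_{k-2}(L_j)$ and $J=\{j\in[s]:b_j>0\}$. By \eqref{eqn:DecompBetti}, $\sum_{j\in J}b_j\geq a$. Put $\Sigma_j=M_{k-1}(b_j)$ for $j\in J$. Choose $q\in J$ with $b_q$ maximal, and put $\Sigma_0=\Sigma_q$, so that $\Sigma_0$ contains every $\Sigma_j$. The induction hypothesis and the choice of $v_0$ give
\begin{equation}\label{eqn:Links}
r_{i-1}(L_j)\geq r_{i-1}(\Sigma_j)\ \text{ for }j\in J,\qquad f_{i-2}(L_0)\geq f_{i-2}(L_q)\geq f_{i-2}(\Sigma_0).
\end{equation}
As in \cite[Sec.~4]{CN}, let $\Sigma$ be the union of cones over the complexes $\Sigma_j$, for $j\in J\cup\{0\}$, with distinct new apexes. It is $k$-colorable. Apply \eqref{eqn:GlueExact} to its $p$-element faces, for any $p\geq1$. The sum of subspaces in that formula is the space of $(p-2)$-dimensional cycles of $\Sigma_0$, so
\[
r_p(\Sigma)=f_{p-2}(\Sigma_0)+\sum_{j\in J}r_{p-1}(\Sigma_j).
\]
For $p=k$, this gives $\beta_{k-1}(\Sigma)=f_{k-1}(\Sigma)-r_k(\Sigma)=\sum_{j\in J}b_j\geq a$. For $p=i$, together with \eqref{eqn:DecompRank} and \eqref{eqn:Links}, it gives $r_i(\Delta)\geq r_i(\Sigma)$. Now apply Lemma~\ref{lem:Minimal}(2).
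\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem \ref{thm:Lower}.}]
Let $M=M_k(a)$. By Theorem~\ref{thm:RankLower} and \eqref{eqn:RankNullity},
\[f_{i-1}(\Delta)-f_{i-1}(M)\geq\beta_{i-1}(\Delta)-\beta_{i-1}(M).\]
The right-hand side equals $0$ if $i=k$, and $\beta_{i-1}(\Delta)$ otherwise. Both assertions now follow from Lemma~\ref{lem:Minimal}(1).
\end{proof}

\begin{remark}\label{rem:Tight}
If $s\leq1$ in Theorem~\ref{thm:Lower}, then $M_k(a)$ is a Tur\'an complex, possibly with one more vertex whose link is an induced subcomplex. It is then flag, so \eqref{eqn:Lower} is tight for all $i$ simultaneously.
\end{remark}

\begin{proof}[\normalfont\textbf{Proof of Corollary \ref{cor:Lower}.}]
Statements (1) and (3) are known when $\Delta$ is a balanced $(k-1)$-complex instead of a flag complex~\cite[Cor.~5.4 and Thm.~3.5]{CN}. In view of Theorem~\ref{thm:RankLower}, we get (1) by applying this to $M_k(a)$. We get (3) by applying it to the disjoint union of $M_k(a)$ and $f_{i-1}(\Delta)-f_{i-1}(M_k(a))$ simplices with $i$ vertices each.

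For (2), let $t_k(n):=\beta_{k-1}(\Delta(T_k(n)))=\tb{n-k}{k}{k}$. If $n\geq2k$, then $T=M_k(t_k(n))$, and otherwise $T\subseteq M_k(1)$. In both cases $T\subseteq M_k(a)$, so $f_i(\Delta)\geq f_i(T)$ for all $i$.

It remains to show that a flag complex $\Delta$ with $n$ vertices has $\beta_{k-1}(\Delta)\leq t_k(n)$, and that $\Delta\cong\Delta(T_k(n))$ if $\beta_{k-1}(\Delta)=t_k(n)>0$. We follow the proof of the inequality in \cite{BB}, where the equality case is settled for $k=2$. For $n\geq k$, the number $t_k(n)$ is the largest product of $k$ non-negative integers with sum $n-k$. The case $k=1$ is clear. For $k\geq2$, let $v_0$ have the maximum degree $\delta$, so that $s=n-1-\delta$ in Lemma~\ref{lem:Decomp}. By \eqref{eqn:DecompBetti} and induction on $k$,
\[\beta_{k-1}(\Delta)\leq\sum_{j=1}^st_{k-1}(f_0(L_j))\leq s\,t_{k-1}(\delta)\leq t_k(n).\]
Suppose that all these terms are equal and positive. Then $t_{k-1}(\delta-1)<t_{k-1}(\delta)$, so $L_j\cong\Delta(T_{k-1}(\delta))$ for all $j\in[s]$. In particular, all neighbors of $v_j$ lie in $\Delta_{j}$. Hence no two of $v_0,\dots,v_s$ are adjacent, and $L_j=L_0$ for all $j$. So the graph of $\Delta$ is complete $k$-partite. Its part sizes $n_1,\dots,n_k$ satisfy $\prod_j(n_j-1)=t_k(n)>0$, which forces them to be as equal as possible.
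\end{proof}

\section{Homotopy types}\label{sec:Homotopy}
In this section, homology has real coefficients, $D$ is a sufficiently large integer, and the constants implied by $O(\cdot)$ are absolute. Our example is the clique complex of a sparse random graph. For an edge $e$ of a graph, let $t(e)$ be the number of triangles that contain $e$.

\begin{lemma}\label{lem:Random}
There is a graph with $E>0$ edges that has the following properties.
\begin{enumerate}
\item[(a)] Every subgraph with $v$ vertices, where $2\leq v\leq D^2$, has at most $2v-3$ edges.
\item[(b)] $\sum_e(t(e)-D)^2\leq3DE$.
\item[(c)] Every set $S$ of edges contains at least $D|S|^2/E-5\sqrt{D}E$ unordered pairs of edges that lie in a common triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the random graph $G(n,p)$ with $p=\sqrt{D/n}$, and let $n\to\infty$. With probability $1-o(1)$, it has $E=(1+o(1))pn^2/2$ edges, all degrees lie between $pn/2$ and $2pn$, and $t(e)\leq\log n$ for all $e$. The sum in (b) has expectation $(1+o(1))Dpn^2/2$, so it is at most $Dpn^2$ with probability at least $\frac12-o(1)$.

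Condition on the neighborhood of a vertex, of size $L\in[pn/2,2pn]$. The number of edges inside a subset $W$ of this neighborhood is binomial with mean $p\binom{|W|}{2}\leq DL$. By the Chernoff bound, it falls short of its mean by more than $2\sqrt{D}L$ with probability at most $e^{-2L}$. A union bound over the $2^L$ subsets and the $n$ vertices shows that, with probability $1-o(1)$, this happens for no vertex and no $W$. Given $S$, put $W_v=\{w:vw\in S\}$. The pairs in (c) correspond to the edges inside the sets $W_v$. By convexity, their number is at least
\[
p\sum_v\binom{|W_v|}{2}-4\sqrt{D}E\ \geq\ \frac{2p|S|^2}{n}-p|S|-4\sqrt{D}E\ =\ \frac{D|S|^2}{E}-4\sqrt{D}E-o(E).
\]

The expected number of subgraphs with $v$ vertices and $2v-2$ edges, where $2\leq v\leq D^2$, is at most $n$ times a constant depending on $D$. So with probability $1-o(1)$, we can achieve (a) by deleting at most $n\log n$ edges. This destroys at most $n\log^2n$ triangles. As $E$ has order $n^{3/2}$, the quantities in (b) and (c) change by only $o(E)$.
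\end{proof}

Let $\Delta$ be the clique complex of such a graph, and let $N=f_2(\Delta)$. By (a), $\Delta$ has no $3$-dimensional faces. By (b) and the Cauchy--Schwarz inequality, every set $S$ of edges satisfies
\begin{equation}\label{eqn:DegreeSum}
\sum_{e\in S}t(e)=D|S|+O(\sqrt{D}E).
\end{equation}
In particular, $0<N\leq DE/2$. Regard $\partial$ as an $E\times N$ matrix, and let $V\subseteq\mathbb{R}^N$ be the orthogonal complement of $\ker\partial=H_2(\Delta)$. Identify the triangles of $\Delta$ with the standard basis vectors. Call a triangle $\tau$ \textit{degenerate} if $V$ contains $\tau$, or a vector $\tau\pm\tau'$ with $\tau'\neq\tau$.

\begin{lemma}\label{lem:Linear}
We have $\dim V=E-O(E/D)$, and $\Delta$ has $O(E/D)$ degenerate triangles. Moreover, any set of non-zero vectors in $V$ with pairwise disjoint supports has size less than $E/4$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $V$, and let $\|\cdot\|_F$ be the Frobenius norm. The matrix $\partial\partial^T$ has diagonal entries $t(e)$, and $6N$ non-zero off-diagonal entries, all equal to $\pm1$. It has the same non-zero eigenvalues as $\partial^T\partial$. So by (b),
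\begin{equation}\label{eqn:Frobenius}
(E-\dim V)+\|P-\partial^T\partial/D\|_F^2=\|\mathrm{Id}-\partial\partial^T/D\|_F^2=O(E/D).
\end{equation}
This gives the first assertion. It also gives the second, since $P_{\tau\tau}\geq\frac12$ for degenerate $\tau$, while the diagonal entries of $\partial^T\partial/D$ equal $3/D$.

Suppose that $V$ contains at least $E/4$ unit vectors $x$ with disjoint supports. They are orthonormal, so \eqref{eqn:Frobenius} yields $\sum_x(1-\|\partial x\|^2/D)^2=O(E/D)$. At most $E/40$ of them have more than $20D$ triangles in their support. Hence at least $E/5$ of them have support of size at most $20D$ and satisfy $\|\partial x\|^2\geq0.99D$.

Fix such an $x$. We claim that the incidence graph between the triangles in its support and their edges is a forest. List the triangles of one component so that each, after the first, shares an edge with an earlier one. Suppose inductively that the triangles listed so far span a graph with $v$ vertices, $2v-3$ edges, and no other triangles. The next triangle then has a new edge, and by (a) it must have a new vertex, since $v\leq60D\leq D^2$. So it shares exactly one edge with the earlier triangles, and the inductive assumption persists. This proves the claim.

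Let $m$ be the largest number of triangles in the support of $x$ that contain a common edge. Root the forest, and write the corresponding submatrix of $\partial$ as a sum of two matrices, according to whether the edge or the triangle is the parent. The first has at most one non-zero entry in each column, and so has operator norm at most $\sqrt{m}$. The second has at most one in each row, and so has norm at most $\sqrt3$. Thus $\sqrt{0.99D}\leq\sqrt{m}+\sqrt3$, and some edge $e_x$ lies in at least $0.98D$ triangles of the support of $x$.

By (b), the sum of $t(e)$ over the edges with $t(e)>1.5D$ is $O(E)$. So only $O(E/D)$ of our vectors have $t(e_x)>1.5D$, and for the others the edges $e_x$ are distinct. We obtain a set $S$ of at least $E/6$ edges such that at least $0.98D|S|$ triangles have an edge in $S$. On the other hand, $j-\frac23\binom{j}{2}\geq1$ for $j=1,2,3$. So by \eqref{eqn:DegreeSum} and (c), the number of triangles with an edge in $S$ is at most
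\[D|S|-\tfrac23D|S|^2/E+O(\sqrt{D}E)\leq\tfrac89D|S|+O(\sqrt{D}|S|).\]
For large $D$, this is a contradiction.
\end{proof}

The next lemma says that a complex with the homotopy type of $\Delta$ and the same number of triangles must reproduce most triangles of $\Delta$. Its proof uses the straightening method of Gromov and Thurston~\cite{Gro}.

\begin{lemma}\label{lem:Rigid}
Let $\Gamma$ be a $2$-complex with $N$ triangles, and let $h:\Gamma\to\Delta$ be a homotopy equivalence. Then there is an injective map $\tau\mapsto\sigma(\tau)$, from all but $O(E/D)$ triangles of $\Delta$ to the triangles of $\Gamma$, and there are signs $\varepsilon_\tau$, such that $(h_*z)_\tau=\varepsilon_\tau z_{\sigma(\tau)}$ for every $2$-cycle $z$ of $\Gamma$.
\end{lemma}

\begin{proof}
A cycle of length $\ell$ in a vertex link gives a subgraph with $\ell+1$ vertices and $2\ell$ edges, so $\ell\geq D^2$ by (a). Make each triangle of $\Delta$ an equilateral hyperbolic triangle with angles $2\pi/D^2$, and hence with area $A=\pi(1-6/D^2)$. Every cycle in a link then has length at least $2\pi$, so the universal cover of each component of $\Delta$ is $\mathrm{CAT}(-1)$, and in particular contractible~\cite[Ch.~II.4, II.5]{BH}.

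By Reshetnyak's majorization theorem~\cite{Res}, a geodesic triangle in a $\mathrm{CAT}(-1)$ space is filled by a $1$-Lipschitz map from the solid hyperbolic triangle with the same side lengths. After a homotopy, we may therefore assume that $h$ sends each edge of $\Gamma$ to a local geodesic, and that on each triangle $\sigma$ it is given by a $1$-Lipschitz map from a hyperbolic triangle. The latter has area at most $\pi$.

Let $y$ be an interior point of a triangle $\tau$ of $\Delta$ that is not in the image of the $1$-skeleton of $\Gamma$; almost every point of $\tau$ is of this kind. Let $w_\sigma(y)\in\mathbb{Z}$ be the degree of $h|_\sigma$ over $y$. Passing to $H_2(\Delta,\Delta\setminus\{y\})$, we get
\begin{equation}\label{eqn:Degree}
(h_*z)_\tau=\sum_\sigma w_\sigma(y)z_\sigma\qquad\text{for every $2$-cycle $z$ of }\Gamma.
\end{equation}
By the area formula for Lipschitz maps, $\int_\Delta|w_\sigma|\leq\pi$ for each $\sigma$. Let $m_\tau$ be the minimum of $\sum_\sigma|w_\sigma(y)|$ over the points $y\in\tau$ as above. Then $\sum_\tau m_\tau\leq N\pi/A=N+O(E/D)$.

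As $h_*$ is onto, \eqref{eqn:Degree} shows that $m_\tau\geq1$ unless $\tau$ is degenerate. So by Lemma~\ref{lem:Linear}, all but $O(E/D)$ triangles $\tau$ are non-degenerate and have $m_\tau=1$. For these, \eqref{eqn:Degree} provides $\sigma(\tau)$ and $\varepsilon_\tau$. If $\sigma(\tau)=\sigma(\tau')$ with $\tau\neq\tau'$, then $\varepsilon_\tau\tau-\varepsilon_{\tau'}\tau'\in V$, which is impossible for non-degenerate $\tau$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem \ref{thm:Homotopy}.}]
Suppose that $\Gamma$ is balanced, that $f(\Gamma)=f(\Delta)$, and that $h:\Gamma\to\Delta$ is a homotopy equivalence. The top boundary map of $\Gamma$ has rank $N-\beta_2(\Delta)=\dim V$. So by Lemma~\ref{lem:Linear}, at least $E-O(E/D)$ edges of $\Gamma$ lie in a triangle. From these, discard the edges of the $O(E/D)$ triangles that are not of the form $\sigma(\tau)$ in Lemma~\ref{lem:Rigid}. Since $\Gamma$ is $3$-colored, at least $E/4$ of the remaining edges have the same pair of colors, and no two of them lie in a common triangle.

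Each such edge $e$ gives a relation $\sum_{\sigma\supset e}\pm z_\sigma=0$ that holds for all $2$-cycles $z$ of $\Gamma$. Since $h_*$ is onto, Lemma~\ref{lem:Rigid} turns this relation into a non-zero vector in $V$ with support $\{\tau:\sigma(\tau)\supset e\}$. These supports are pairwise disjoint, contrary to Lemma~\ref{lem:Linear}.
\end{proof}

\section{Concluding Remarks}\label{sec:Remarks}
The balanced complex that we construct for Theorem~\ref{thm:Main} has torsion-free homology, so it depends on $\Bbbk$ when the homology of $\Delta$ has torsion. The following question lies between Theorems~\ref{thm:Main} and~\ref{thm:Homotopy}, and we do not know its answer.

\begin{problem}
Does every flag complex have the same $f$-vector and the same integral homology groups as some balanced complex?
\end{problem}

The bound \eqref{eqn:Lower} is always attained by the balanced complex $M_k(a)$, but outside the cases of Remark~\ref{rem:Tight} this complex need not be flag.

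\begin{problem}
For which $k$, $a$ and $i$ is there a flag complex that attains equality in \eqref{eqn:Lower}?
\end{problem}

\end{document}
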